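\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Bl}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title[Local boundedness under unbalanced Orlicz growth]{Local boundedness under unbalanced Orlicz growth conditions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Cianchi and Sch\"affner on the local boundedness of quasi-minimizers of scalar integral functionals with unbalanced Orlicz growth. Their whole range of growths is covered, including the critical ones, and the integrand may depend on the minimizer. No embedding theorem for Orlicz-Sobolev spaces is used. The hypotheses are converted into a pointwise inequality of Young type, after which the classical Sobolev inequality for $W^{1,1}$ and a single iteration suffice.
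\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of $\R^n$, $n\ge2$, and let $f:\Omega\times\R\times\R^n\to\R$ be a Carath\'eodory function. This note deals with the question of when the local minimizers, and the quasi-minimizers, of
\begin{equation}\label{F}
\mathcal F(u,\Omega)=\int_\Omega f(x,u,\nabla u)\,dx
\end{equation}
are locally bounded.

If $f(x,t,\xi)$ is comparable to a power $|\xi|^p$, the answer is classical and is obtained by the method of De Giorgi \cite{DeG}; see \cite{LU,GG}. If $f$ merely lies between two powers $|\xi|^p$ and $|\xi|^q$, minimizers can be unbounded \cite{Gia,Mar}. Sufficient conditions for boundedness were found in \cite{FS,MP,CMM}, among other papers. Hirsch and Sch\"affner \cite{HS} reached the optimal one, $\frac1p-\frac1q\le\frac1{n-1}$, by adapting the cut-off functions to the minimizer, as in \cite{BS}, and applying the Sobolev inequality on spheres.

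Growths prescribed by Young functions were studied in \cite{Ci3}, and in \cite{DMP} with different functions in the lower and upper bounds. Cianchi and Sch\"affner \cite{CS} then established local boundedness under a balance condition between these two functions which, for powers, is the optimal one just mentioned. Their proof is built on sharp Sobolev inequalities in Orlicz spaces, going back to \cite{Ci1,Ci2}. The same inequalities underlie Giannone's counterpart for elliptic equations \cite{Gn}.

Our purpose is to prove the theorem of \cite{CS}, in full generality, by more elementary means. Beyond basic calculus with Sobolev functions, the only result taken for granted is the Sobolev inequality for $W^{1,1}$ on balls and spheres.

\section{Main result}\label{sec:main}

Consider first an integrand $f=f(x,\xi)$ which is independent of $u$, and suppose that
\begin{equation}\label{growth0}
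A(|\xi|)-L\le f(x,\xi)\le B(|\xi|)+L
\end{equation}
for some Young functions $A$, $B$ and some constant $L>0$. Conditions on $f$ are always meant to hold for a.e.\ $x\in\Omega$ and for all values of the other variables.

Let $V^1_{\rm loc}K^A(\Omega)$ be the set of all $u\in W^{1,1}_{\rm loc}(\Omega)$ with $A(|\nabla u|)\in L^1_{\rm loc}(\Omega)$. Such a function is a \emph{local quasi-minimizer} of $\mathcal F$ if $\mathcal F(u,\Omega')<\infty$ for all open sets $\Omega'\Subset\Omega$ and, for some $Q\ge1$,
\begin{equation}\label{min}
\mathcal F(u,\operatorname{supp}\varphi)\le Q\,\mathcal F(u+\varphi,\operatorname{supp}\varphi)
\end{equation}
whenever $\varphi\in V^1_{\rm loc}K^A(\Omega)$ and $\operatorname{supp}\varphi\Subset\Omega$. We read $\operatorname{supp}\varphi$ as the set $\{\varphi\ne0\}$, which is how \eqref{min} is used in \cite{CS}. Taking the closed support instead makes no difference for local minimizers, that is, for $Q=1$. Remark \ref{closed} shows that the results hold with closed supports for every $Q$.

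The balance between $A$ and $B$ is expressed through the Sobolev conjugate $A_m$ of $A$ in dimension $m$, defined in Section \ref{sec:orlicz}. It requires that, for some $\Lambda>0$,
\begin{equation}\label{balB}
B(t)\le A_{n-1}(\Lambda t)\quad\text{for large $t$,}\qquad\text{if $n\ge3$.}
\end{equation}
The function $A_m$ equals $\infty$ for large $t$ when $\int^\infty(t/A(t))^{1/(m-1)}dt<\infty$. Hence \eqref{balB} is a restriction only if $n\ge3$ and $\int^\infty(t/A(t))^{1/(n-2)}dt=\infty$, which is exactly the case in which it is imposed in \cite{CS}.

\begin{theorem}\label{T0}
Suppose that $f(x,\xi)$ is convex in $\xi$ and obeys \eqref{growth0}, where $B\in\Delta_2$ near infinity and \eqref{balB} holds. Then every local quasi-minimizer of $\mathcal F$ belongs to $L^\infty_{\rm loc}(\Omega)$.
\end{theorem}

For a general integrand, let $E:[0,\infty)\to[0,\infty)$ be non-decreasing, and replace \eqref{growth0} with
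\begin{equation}\label{growth}
A(|\xi|)-E(|t|)-L\le f(x,t,\xi)\le B(|\xi|)+E(|t|)+L.
\end{equation}
The structure assumption is either that, for some $L_0>0$,
\begin{equation}\label{S1}
\begin{cases}
f(x,t,\xi)\ \text{is convex in $\xi$,}\\
f(x,t,\xi)\le L_0f(x,s,\xi)+E(|s|)+L_0\quad\text{if $|t|\le|s|$,}
\end{cases}
\end{equation}
or that
\begin{equation}\label{S2}
f(x,t,\xi)\ \text{is convex in $(t,\xi)$.}
\end{equation}
The function $E$ is subject to the condition
\begin{equation}\label{balE}
E(t)\le A_n(\Lambda t)\quad\text{for large $t$.}
\end{equation}

\begin{theorem}\label{T}
Suppose that $f$ obeys \eqref{growth} and one of \eqref{S1}, \eqref{S2}. Let $B,E\in\Delta_2$ near infinity, and let \eqref{balB} and \eqref{balE} hold. Then every local quasi-minimizer of $\mathcal F$ belongs to $L^\infty_{\rm loc}(\Omega)$.
\end{theorem}

These are Theorems 2.1 and 2.2 of \cite{CS}, whose numbering we quote from the arXiv version. The first is the case $E=0$ of the second. The standing assumption $\int^\infty(t/A(t))^{1/(n-1)}dt=\infty$ of that paper will not be needed.

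The proof in \cite{CS} uses sharp Orlicz-Sobolev inequalities on balls and on spheres, the latter obtained by symmetrization. It also redefines $A$, $B$ and $E$ near zero, follows two regimes separately, and runs two iterations: one to derive a Caccioppoli inequality, and then that of De Giorgi. Two observations allow us to dispense with this apparatus.

The first is that, since $B$ and $E$ satisfy the $\Delta_2$-condition, only a pointwise consequence of \eqref{balB} and \eqref{balE} is needed (Lemma \ref{L:young}). It has the same form in all regimes. Combined with the $W^{1,1}$ Sobolev inequality, it gives one estimate which controls both $B$ on spheres and $E$ on balls (Lemma \ref{L:sob}).

The second is that no Caccioppoli inequality has to be derived. We iterate directly on the energy of $u$ in a superlevel set. One comparison reduces this energy by a fixed factor, provided it is smaller than a power of the step in radius and level. Steps forming a geometric sequence preserve this proviso. At the start, it holds simply because the energy density is integrable.

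Several ingredients are borrowed. Applying the $W^{1,1}$ inequality to a truncated function of $u$ is the classical route to Orlicz-Sobolev embeddings of Donaldson and Trudinger \cite{DT}. The lower bound for $H_m$ in Lemma \ref{L:young} appears in the proof of \cite[Lemma 4.2]{CS}. The cut-off function of Lemma \ref{L:cut} is that of \cite[Lemma 5.1]{CS}, where it is traced to \cite{BC,KRS}. The trial function is, up to a constant factor, the one in \cite{CS}, and the hole-filling device is Widman's \cite{Wi}.

The following example shows what the pointwise inequality amounts to for powers.

\begin{example}
Let $n\ge3$, $A(s)=s^p$ with $1\le p<n-1$, and $B(t)=t^q$ with the critical exponent $q=\frac{(n-1)p}{n-1-p}$. For $t\ge1$, Lemma \ref{L:young} reduces to Young's inequality
$$
\frac{B(t)^{\frac{n-2}{n-1}}}{t}\,s=t^{q(1-\frac1p)}s\le t^q+s^p.
$$
If instead $A(s)=s^{n-1}$, then $B(t)^{\frac{n-2}{n-1}}s\le B(t)+A(s)$ for any $B$. This explains why nothing beyond the $\Delta_2$-condition is required of $B$ in that case.
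\end{example}

\section{Young functions and Sobolev spaces}\label{sec:orlicz}

A Young function is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$, which is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. By convexity,
\begin{equation}\label{mono}
A(t)/t\quad\text{is non-decreasing.}
\end{equation}
A non-decreasing function $\Phi$ belongs to $\Delta_2$ near infinity if it is finite-valued and $\Phi(2t)\le c\,\Phi(t)$ for some $c$ and all large $t$.

Given a finite-valued Young function $A$ and an integer $m\ge2$, set
$$
H_m(\tau)=\bigg(\int_0^\tau\Big(\frac t{A(t)}\Big)^{\frac1{m-1}}dt\bigg)^{\frac{m-1}m}.
$$
If the integral diverges at $0$, then $A$ is first replaced with a Young function which agrees with it for large $t$ and makes the integral converge. The Sobolev conjugate \cite{Ci2} is defined by $A_m(t)=A(H_m^{-1}(t))$ if $t<\sup H_m$, and $A_m(t)=\infty$ otherwise. Nothing about $A_m$ beyond this definition will be used.

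We write $\Bl_r(z)$ for the open ball with center $z$ and radius $r$, and $\Bl_r=\Bl_r(0)$. On a sphere, integrals are taken with respect to surface measure and $\nabla$ is the tangential gradient. For the next classical result see \cite[Chapter 4]{AF} and \cite[Chapter 2]{He}.

\begin{theoremalph}\label{TA}
Let $\frac12\le r\le1$. Let $M=\Bl_r$ and $\gamma=\frac n{n-1}$, or let $M=\partial\Bl_r$ and $\gamma=\frac{n-1}{n-2}$, where the latter stands for any number in $(1,\infty)$ if $n=2$. Then
$$
\|v\|_{L^\gamma(M)}\le c(n,\gamma)\int_M\big(|v|+|\nabla v|\big)\qquad\text{for $v\in W^{1,1}(M)$.}
$$
\end{theoremalph}

We also use the chain rule for Lipschitz functions of a Sobolev function \cite[Chapter 2]{Zi}, and the following standard fact. If $w\in W^{1,1}(\Bl_\sigma)$, then for a.e.\ $r<\sigma$ its restriction to $\partial\Bl_r$ belongs to $W^{1,1}(\partial\Bl_r)$, with tangential gradient bounded in norm by $|\nabla w|$.

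\section{Analytic lemmas}

From now on the hypotheses of Theorem \ref{T} are in force, and $c$ denotes constants depending only on the data in these hypotheses and on $Q$. Choosing $t=0$ in \eqref{growth} gives $A\le B+c$, so that $A$ is finite-valued. Set
$$
\Phi_B=\max\{1,B\},\qquad\Phi_E=\max\{1,E\}.
$$
Both functions satisfy $\Phi(2t)\le c\,\Phi(t)$ for all $t\ge0$. Hence there is $q\ge2$ such that both satisfy
\begin{equation}\label{doub}
\Phi(\mu t)\le c\,\mu^q\,\Phi(t)\qquad\text{for $\mu\ge1$ and $t\ge0$.}
\end{equation}
Let $\alpha=\frac n{n-1}$. Let $\beta=\frac{n-1}{n-2}$ if $n\ge3$, and $\beta=q$ if $n=2$. Note that $\beta\ge\alpha>1$.

The balance conditions enter the proof only through the following lemma.

\begin{lemma}\label{L:young}
Let $(\Phi,\gamma)$ be either $(\Phi_E,\alpha)$ or $(\Phi_B,\beta)$. Then
\begin{equation}\label{young}
\frac{\Phi(t)^{1/\gamma}}{1+t}\,s\le c\,\big(\Phi(t)+A(s)\big)\qquad\text{for $s,t\ge0$.}
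\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mono}, $s\le c(1+A(s))$. Hence \eqref{young} holds wherever $\Phi(t)\le c(1+t)^\gamma$. This takes care of $t$ in any bounded interval. By \eqref{doub}, it also settles the case $\Phi=\Phi_B$, $n=2$.

In the other cases $\gamma=\frac m{m-1}$, with $m=n$ or $m=n-1$, and $\Phi(t)\le A_m(\Lambda t)$ for large $t$. Since $\Phi\ge1$, a change of $A$ on a bounded interval only affects the constant in \eqref{young}. We may thus assume that $H_m$ is built on $A$ itself. Fix a large $t$, and let $\tau>0$ solve $A(\tau)=\Phi(t)$. The definition of $A_m$ gives $H_m(\tau)\le\Lambda t$. From \eqref{mono} we get
$$
H_m(\tau)\ge\tau A(\tau)^{-\frac1m}\qquad\text{and}\qquad s\le\tau\Big(1+\frac{A(s)}{A(\tau)}\Big).
$$
Therefore $s\le\Lambda t\,\Phi(t)^{\frac1m}\big(1+A(s)/\Phi(t)\big)$. Multiplying by $\Phi(t)^{1/\gamma}=\Phi(t)^{1-\frac1m}$ gives \eqref{young}.
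\end{proof}

For a ball or sphere $M$ and a nonnegative $w\in W^{1,1}(M)$, put
$$
X(w,M)=\int_{M\cap\{w>0\}}\big(1+A(|\nabla w|)\big).
$$

\begin{lemma}\label{L:sob}
There is $\e_0\in(0,1)$, depending only on the data, with the following property. Let $\frac12\le r\le1$, and let $(M,\Phi,\gamma)$ be either $(\Bl_r,\Phi_E,\alpha)$ or $(\partial\Bl_r,\Phi_B,\beta)$. If $w\in W^{1,1}(M)$ is nonnegative and $X=X(w,M)\le\e_0$, then
$$
\int_{M\cap\{w>\delta\}}\Phi(w)\le c\,(X/\delta)^\gamma\qquad\text{for $0<\delta\le1$.}
$$
\end{lemma}

\begin{proof}
We may assume that $X>0$. Let
$$
G(t)=\int_0^t\frac{\Phi(\tau)^{1/\gamma}}{1+\tau}\,d\tau .
$$
Then $G(t)\ge\frac t{2(1+t)}\Phi(t/2)^{1/\gamma}$, and \eqref{doub} gives
\begin{equation}\label{PhiG}
\Phi(t)\le c\,\delta^{-\gamma}G(t)^\gamma\qquad\text{for $t\ge\delta$.}
\end{equation}
The choice $\delta=1$ shows that $\Phi\le c(1+G^\gamma)$ on $[0,\infty)$.

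For $T\ge0$, let $v_T=G(\min\{w,T\})$ and $y(T)=\|v_T\|_{L^\gamma(M)}<\infty$. By the chain rule, Lemma \ref{L:young} and the last bound for $\Phi$,
$$
v_T+|\nabla v_T|\le c\,\big(1+A(|\nabla w|)+v_T^\gamma\big)\chi_{\{w>0\}}\qquad\text{a.e.\ in $M$.}
$$
Theorem \ref{TA} thus yields a constant $c_1$ such that
$$
y(T)\le c_1\big(X+y(T)^\gamma\big).
$$
As $\gamma>1$, we can choose $\e_0$ so that $(2c_1X)^\gamma<X$ whenever $0<X\le\e_0$. Then $y$ cannot take the value $2c_1X$. Since $y$ is continuous and $y(0)=0$, it stays below this value. Letting $T\to\infty$ gives $\|G(w)\|_{L^\gamma(M)}\le2c_1X$, and the conclusion follows from \eqref{PhiG}.
\end{proof}

\section{Proof of Theorem \ref{T}}

We first construct a cut-off function which varies only across spheres where Lemma \ref{L:sob} applies.

\begin{lemma}\label{L:cut}
Let $\frac12\le\rho<\sigma\le1$ and $\delta=\sigma-\rho$. Let $w\in W^{1,1}(\Bl_\sigma)$ be nonnegative, with $X=X(w,\Bl_\sigma)\le\e_0\delta/2$. Then there is a radially non-increasing Lipschitz function $\zeta:\R^n\to[0,1]$ such that $\zeta=1$ in $\Bl_\rho$, $\zeta=0$ outside $\Bl_\sigma$, $|\nabla\zeta|\le2/\delta$, and
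$$
\int_{\Bl_\sigma\cap\{w>\delta\}}B(w|\nabla\zeta|)\,dx\le c\,\delta^{-q}(X/\delta^2)^\beta.
$$
\end{lemma}

\begin{proof}
By Fubini's theorem and Chebyshev's inequality, there is a set $U\subset(\rho,\sigma)$ with $|U|\ge\delta/2$ such that $w\in W^{1,1}(\partial\Bl_r)$ and $X(w,\partial\Bl_r)\le2X/\delta\le\e_0$ for $r\in U$. Define
$$
\zeta(x)=\frac{|U\cap(|x|,\infty)|}{|U|}.
$$
Then $|\nabla\zeta|\le\frac2\delta\chi_U(|x|)$ a.e., and hence $B(w|\nabla\zeta|)\le c\,\delta^{-q}\Phi_B(w)\chi_U(|x|)$ by \eqref{doub}. Apply Lemma \ref{L:sob} on $\partial\Bl_r$ and integrate over $r\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
For $0<R\le1$, the hypotheses are preserved when $u$ and $f$ are replaced with $\pm u(x_0+Rx)/R$ and $f(x_0+Rx,\pm Rt,\pm\xi)$. It is therefore enough to assume that $\Bl_1\Subset\Omega$ and to bound $u$ from above in $\Bl_{1/2}$.

\step1 \emph{The energy density.}
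Let
$$
g=f(x,u,\nabla u)+E(|u|)+L+1 .
$$
By \eqref{growth},
\begin{equation}\label{g}
g\ge1+A(|\nabla u|)\qquad\text{and}\qquad g\ge f(x,u,\nabla u).
\end{equation}
Since $A(|\nabla u|)\in L^1(\Bl_1)$, we have $X((|u|-k)_+,\Bl_1)\le\e_0$ for large $k$. Lemma \ref{L:sob} with $\delta=1$, together with \eqref{doub}, then shows that $\Phi_E(|u|)\in L^1(\Bl_1)$. As $\mathcal F(u,\Bl_1)<\infty$, it follows that $g\in L^1(\Bl_1)$.

\step2 \emph{Comparison.}
Set $N=Q(L_0+1)$, with $L_0=0$ if \eqref{S2} is assumed. Let $k>0$, let $\zeta:\R^n\to[0,1]$ be Lipschitz and vanish outside $\Bl_1$, and let $D=\{u>k\}\cap\{\zeta>0\}$. We claim that
\begin{equation}\label{comp}
\int_{D\cap\{\zeta=1\}}g\,dx\le2N\int_{D\cap\{\zeta<1\}}g\,dx+c\int_D\Big(\Phi_E(u)+B\big((u-k)|\nabla\zeta|\big)\Big)dx.
\end{equation}
We may assume that the last integral is finite. Put
$$
\lambda=1-\tfrac1{2N},\qquad\eta=\lambda\zeta^q,\qquad\varphi=-\eta\,(u-k)_+,
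$$
so that $\{\varphi\ne0\}=D$. The factor $\lambda<1$ makes $\varphi$ admissible in \eqref{min}, although $A$ need not be in $\Delta_2$. Indeed, in $D$ we have $|\nabla\varphi|\le\lambda|\nabla u|+q(u-k)|\nabla\zeta|$, whence, by convexity,
$$
A(|\nabla\varphi|)\le A(|\nabla u|)+A\big(2Nq(u-k)|\nabla\zeta|\big).
$$
The right-hand side is integrable over $D$, by \eqref{doub} and the bound $A\le B+c$.

In $D$ we have
$$
u+\varphi=(1-\eta)u+\eta k\in[k,u],\qquad\nabla(u+\varphi)=(1-\eta)\nabla u+\eta\,\xi,
$$
where $\xi=-q(u-k)\nabla\zeta/\zeta$. Consequently, $f(x,u+\varphi,\nabla(u+\varphi))$ is at most
$$
\begin{cases}
(1-\eta)f(x,u+\varphi,\nabla u)+\eta f(x,u+\varphi,\xi)&\text{under \eqref{S1},}\\
(1-\eta)f(x,u,\nabla u)+\eta f(x,k,\xi)&\text{under \eqref{S2}.}
\end{cases}
$$
By \eqref{growth}, \eqref{g} and, in the first case, the inequality in \eqref{S1}, either expression is at most
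$$
(L_0+1)(1-\eta)g+\eta B(|\xi|)+c\,\Phi_E(u).
$$
Moreover, \eqref{doub} with $\mu=q/\zeta$ gives $\eta B(|\xi|)\le c\big(1+B((u-k)|\nabla\zeta|)\big)$. Hence \eqref{min} implies that
$$
\int_Dg\,dx\le N\int_D(1-\eta)g\,dx+c\int_D\Big(\Phi_E(u)+B\big((u-k)|\nabla\zeta|\big)\Big)dx.
$$
Since $N(1-\eta)=\frac12$ where $\zeta=1$, and $g$ is integrable, \eqref{comp} follows.

\step3 \emph{Decay by a fixed factor.}
Given $K\ge1$, define for $0\le s\le\frac12$
$$
D_s=\Bl_{1-s}\cap\{u>K(1+s)\},\qquad J(s)=\int_{D_s}g\,dx.
$$
Let $a=\frac{q+2\alpha}{\alpha-1}>2$ and $\theta=\frac{4N+1}{4N+2}$. We claim that there is $\e\in(0,\e_0/2]$, independent of $K$, such that for $0\le s<s+\delta\le\frac12$,
\begin{equation}\label{decay}
J(s)\le\e\,\delta^a\quad\Longrightarrow\quad J(s+\delta)\le\theta J(s).
\end{equation}
Assume that $J(s)\le\e\delta^a$, and let $w=(u-K(1+s))_+$. By \eqref{g},
$$
X(w,\Bl_{1-s})\le J(s)\le\e_0\delta/2.
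$$
Take $\zeta$ from Lemma \ref{L:cut} with $\sigma=1-s$ and $\rho=1-s-\delta$, and apply \eqref{comp} with $k=K(1+s+\delta)$. We have
$$
D_{s+\delta}\subset D\cap\{\zeta=1\}\qquad\text{and}\qquad D\cap\{\zeta<1\}\subset D_s\setminus D_{s+\delta}.
$$
In $D$, we also have $w>K\delta\ge\delta$, $u-k\le w$, and $u\le w+2K\le3w/\delta$. By \eqref{doub}, Lemma \ref{L:sob} on $\Bl_{1-s}$ and Lemma \ref{L:cut}, the last term in \eqref{comp} is thus at most
$$
c\,\delta^{-q}\Big[\big(J(s)/\delta\big)^\alpha+\big(J(s)/\delta^2\big)^\beta\Big]\le c\,\delta^{-q-2\alpha}J(s)^\alpha\le c\,\e^{\alpha-1}J(s).
$$
Here we have used that $J(s)\le\delta^2$ and $\beta\ge\alpha$. Fix $\e$ so small that $c\,\e^{\alpha-1}\le\frac12$. Then \eqref{comp} gives
$$
J(s+\delta)\le2N\big(J(s)-J(s+\delta)\big)+\tfrac12J(s),
$$
which is the conclusion of \eqref{decay}.

\step4 \emph{Conclusion.}
Let $s_j=\frac12(1-\theta^{j/a})$ and $\delta_j=s_{j+1}-s_j$ for $j\ge0$, so that $\delta_{j+1}^a=\theta\,\delta_j^a$. Since $g\in L^1(\Bl_1)$, we can choose $K$ so large that $J(0)\le\e\delta_0^a$. By \eqref{decay} and induction, $J(s_j)\le\e\delta_j^a$ for every $j$. As $J$ is non-increasing, $J(\frac12)=0$. Because $g\ge1$, this means that $u\le\frac32K$ a.e.\ in $\Bl_{1/2}$.
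\end{proof}

\begin{remark}\label{closed}
The theorem remains true if \eqref{min} is assumed with the closed support $S$ of $\varphi$ in place of $\{\varphi\ne0\}$. Only Step 2 is affected, where \eqref{comp} acquires the additional term $2(Q-1)\int_{S\setminus D}g\,dx$ on its right-hand side. We show that this term can be removed when $\zeta$ is radially non-increasing, as it is in Step 3.

Let $v=(u-k)_+$ and $\kappa>0$. By Lebesgue's differentiation theorem and Egorov's theorem, there is a compact subset $Z$ of $Y=\Bl_1\cap\{u\le k\}$ such that $\int_{Y\setminus Z}g\,dx<\kappa$ and
$$
r^{-n}\int_{\Bl_r(z)\cap\{u>k\}}g\,dx\to0\qquad\text{uniformly for $z\in Z$, as $r=2^{-j}\to0$.}
$$
For a small $r=2^{-j}$, cover $Z$ with finitely many balls $\Bl_{r/2}(z_i)$ whose centers lie in $Z$ and are at least $r/2$ apart. The balls $\Bl_r(z_i)$ lie in $\Bl_1$, and their overlap is bounded in terms of $n$.

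Lemma \ref{L:cut}, with $\rho=\frac12$ and $\sigma=1$, applies to $v_i(y)=v(z_i+ry)/r$ and provides a function $\zeta_i$. Since $v_i|\nabla\zeta_i|\le2$ where $v_i\le\frac12$, we have $\int_{\Bl_1}B(v_i|\nabla\zeta_i|)\,dy\le c\,X(v_i,\Bl_1)$. Hence the functions $\psi_i(x)=1-\zeta_i((x-z_i)/r)$ satisfy
$$
\sum_i\int_{\Bl_1}B(v|\nabla\psi_i|)\,dx\le c\,\omega(r),\qquad\text{where }\ \omega(r)=\int_{Z_r\cap\{u>k\}}g\,dx
$$
and $Z_r$ is the $r$-neighborhood of $Z$. Note that $\omega(r)\to0$ as $r\to0$.

Now perform Step 2 with $\widetilde\zeta=\min\{\zeta,\min_i\psi_i\}$. This function vanishes on $Z$, and the boundary of $\{\widetilde\zeta>0\}$ lies in finitely many spheres. The corresponding set $S\setminus D$ is therefore contained in $Y\setminus Z$ up to a null set, so that the additional term is at most $2Q\kappa$. Moreover, $\widetilde\zeta\le\zeta$, with equality outside $Z_r$, and
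$$
B(v|\nabla\widetilde\zeta|)\le B(v|\nabla\zeta|)+\sum_iB(v|\nabla\psi_i|)\qquad\text{a.e.}
$$
Thus \eqref{comp} holds for $\zeta$ up to an error of at most $2Q\kappa+c\,\omega(r)$. It remains to let $r\to0$ and then $\kappa\to0$.
\end{remark}

\end{document}
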